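# The sharp inverse maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Riemannian manifolds that carry a Morse function with strictly mean convex level sets. The characterization needs neither completeness nor thickness at infinity. It holds in every codimension and for every prescribed nonnegative lower bound on the mean curvature. In the proper case we obtain an exhaustion function that is itself strictly k-convex. In the non-proper case, the absence of closed minimal hypersurfaces must be stable under perturbation. Gromov's main theorem asserts that absence alone suffices, and we show that this fails in every dimension, even with bounded geometry.

## 1. Introduction

Throughout, X is a connected noncompact smooth n-manifold without boundary, n ≥ 2, with a C² Riemannian metric g. The letter ε denotes a positive continuous function on X. A *domain* is nonempty and compact with smooth boundary. Its mean curvature H is taken for the outward normal, so Euclidean balls have H > 0.

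### Previous results

Gromov [G] calls X *Plateau–Stein* if it has a Morse function whose level sets have mean curvature at least ε at all regular points, for some ε. It is *proper Plateau–Stein* if the function can be chosen proper and positive. He observes that Plateau–Stein implies the first of the following conditions, and that the first implies the second.

- **(conc)** For some ε, every domain has a boundary point with H ≥ ε.
- **(min)** X contains no closed, possibly singular, minimal hypersurface.

His main theorem, the inverse maximum principle [G, §1.3], asserts that (min) implies Plateau–Stein when X is complete and thick at infinity. It includes an analogous statement for proper functions.

Song [S] proved a local version for complete X with 3 ≤ n ≤ 7: a compact domain either meets a complete minimal hypersurface of finite volume or has a singular strictly mean convex foliation. Related existence theorems are due to Montezuma [M] and Chambers–Liokumovich [CL]. Bi–Zhu [BZ] proved Gromov's smoothing theorem for quasiregular boundaries. Das [D] proved a version of his exhaustion trichotomy for 3 ≤ n ≤ 7 under a weaker thickness condition. These results do not produce a global function. Harvey–Lawson [HL] characterize the existence of strictly k-convex exhaustions by hulls and cores that are themselves defined using k-convex functions.

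### New results

Fix 1 ≤ k ≤ n−1 and a continuous function φ ≥ 0. With P ranging over tangent k-planes, put

$$L_\varphi f=\min_P \operatorname{tr}_P\nabla^2f-\varphi|\nabla f|,\qquad H_k(f)=\min_{P\subset\ker df}\frac{\operatorname{tr}_P\nabla^2f}{|\nabla f|}\quad(df\ne0).$$

Thus H_k(f) is the sum of the k smallest principal curvatures of a level set. The inequality L₀f > 0 says that f is *strictly k-convex*.

A *(k,φ)-function* is a Morse function with H_k(f) ≥ φ+ε at all regular points, for some ε. Plateau–Stein is the case (k,φ) = (n−1,0).

Let B be compact. Following White [W], a compact set Z is a *(k,φ)-set relative to B* if L_φh(p) ≤ 0 whenever h is C² and h|_Z has a local maximum at p ∈ Z∖B. When B is empty we say *(k,φ)-set*. A compact k-submanifold with boundary in B and mean curvature of norm at most φ is an example. We set max_∅ = −∞.

**Theorem 1.** *The following are equivalent.*

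*(a) X carries a (k,φ)-function.*

*(b) For some ε, X contains no nonempty (k,φ+ε)-set.*

*If k = n−1, they are also equivalent to:*

*(c) For some ε, every domain has a boundary point with H ≥ φ+ε.*

In particular, **Plateau–Stein is equivalent to (conc) on every X**, complete or not, thick or not.

**Theorem 2.** *The following are equivalent.*

*(a) X carries a proper positive (k,φ)-function.*

*(b) X carries a smooth proper positive f with L_φf > 0.*

*(c) There is no nonempty (k,φ)-set, and for each compact B the (k,φ)-sets relative to B all lie in one compact set.*

*If k = n−1, they are also equivalent to:*

*(d) There are ε and a proper continuous Φ ≥ 0 such that, for every compact B and every domain U with max_U Φ > max_B Φ, some point of ∂U∖B has H ≥ φ+ε.*

For φ = 0, (d) is Gromov's proper version of (conc), without his assumption of one end. The implication (a)⇒(b) settles the proper case of his question in [G, §3.3]: every proper Plateau–Stein manifold has a strictly (n−1)-convex exhaustion.

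The ε in Theorem 1(b) cannot be removed.

**Theorem 3.** *There is a smooth metric g on ℝ², whose difference from the Euclidean metric tends to zero at infinity with all derivatives, such that for every n ≥ 2 the product X = (ℝ²,g)×T^{n−2} with a flat torus has the following properties.*

*(i) X contains no nonempty (n−1,0)-set and no nonzero compactly supported stationary (n−1)-varifold.*

*(ii) X is not Plateau–Stein.*

*(iii) X has no strictly (n−1)-volume contracting C¹ vector field.*

These manifolds have bounded geometry. So the non-proper half of the main theorem of [G] is false as stated, as is the trichotomy theorem of [G, §1.4]. Strictness can be lost in the limit over an exhaustion in Step 4 of that section. Part (iii) answers Question (F) of [G, §1.5] negatively. Song's local theorem is unaffected.

Finally we give the correct statement in terms of minimal hypersurfaces, by which we mean nonzero stationary integral (n−1)-varifolds. One is *closed* if it has compact support. One *with boundary in B* is such a varifold of finite mass in X∖B.

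A complete X is *thick* if, for every compact B, each minimal hypersurface with boundary in B and connected support is bounded. Bounded geometry implies this, by monotonicity. Unlike [G, §2.1], we do not restrict this condition to hypersurfaces that are locally minimizing at infinity.

**Theorem 4.** *Let g be smooth, complete and thick.*

*(i) X is Plateau–Stein if and only if no smooth metric in some Whitney C¹ neighbourhood of g has a closed minimal hypersurface. Equivalently, for some ε there is no nonzero compactly supported integral (n−1)-varifold with |H| ≤ ε.*

*(ii) Suppose X has one end and no closed minimal hypersurface. Suppose that for each compact B the bounded minimal hypersurfaces with boundary in B lie in one compact set. Then X has a smooth strictly (n−1)-convex exhaustion function.*

Part (i) is an analogue of Hawking's theorem that time functions exist exactly on stably causal spacetimes [H]. Part (ii) is the proper half of Gromov's theorem with a stronger conclusion.

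## 2. Preliminaries

Write Z[r] for the closed r-neighbourhood of Z, and v^P for the projection of v to P. Fix a smooth function β with

$$\beta=0\text{ on }(-\infty,0],\qquad \beta(1)=1,\qquad \beta''\ge\beta'>0\text{ on }(0,\infty).$$

For example, take β′(t) proportional to e^{t−1/t} for t > 0. The operator L_φ is superadditive and positively homogeneous, and L_φ(β∘f) ≥ β′(f)L_φf.

Call f *admissible* at a point if tr_P∇²f > φ|∇f| for every k-plane P ⊂ ker df there. We have

$$\operatorname{tr}_P\nabla^2e^{\lambda f}=\lambda e^{\lambda f}\big(\operatorname{tr}_P\nabla^2f+\lambda|(\nabla f)^P|^2\big).$$

Compactness of the Grassmannian therefore gives:

**(A)** f is admissible on a compact set if and only if L_φe^{λf} > 0 there for all large λ.

By (A), if f is admissible everywhere, then near each point H_k(f)−φ has a positive lower bound. Admissibility is open in the Whitney C² topology, and Morse functions are dense. Hence:

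**(B)** A smooth admissible function on X can be perturbed to a (k,φ)-function.

Let x ≠ y be close, and let ν be the unit tangent of the geodesic from x to y. Identify tangent spaces by parallel transport along it, and let K bound |sec| there. The distance d is C² near (x,y). The first and second variation formulas, applied to the linear interpolation of v and w, give

$$\nabla d=(-\nu,\nu),\qquad \nabla^2d\big((v,w),(v,w)\big)\le\frac{|v-w|^2}{d}+Kd\,(|v|^2+|w|^2).\tag{1}$$

The next lemma adapts the local maximum property of cores in complex analysis; compare [ST].

**Lemma 5.** *Let B ⊂ Q be compact. There are a (k,φ)-set Z ⊂ Q relative to B and a smooth f ≥ 0 on X such that f = 0 on B, L_φf ≥ 0 on Q, and both f and L_φf are positive on Q∖Z.*

*Proof.* Let 𝓕 be the convex cone of smooth f ≥ 0 that vanish on B and satisfy L_φf ≥ 0 on Q. Let O be the relatively open set of points of Q where some member of 𝓕 has f > 0 and L_φf > 0. Countably many members suffice to cover O. Their sum with sufficiently small positive coefficients is one f ∈ 𝓕 that works on all of O. Put Z = Q∖O.

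Suppose h|_Z has a local maximum at p ∈ Z∖B and L_φh(p) > 0. Replacing h by its Taylor polynomial minus a small quadratic, we may assume h is smooth and the maximum is strict. Take a cutoff χ ≥ 0, equal to 1 near p, supported in a small ball that misses B and on which L_φh > 0. Choose c < h(p) with h < c on Z ∩ supp dχ.

The function v = χβ(h−c) satisfies L_φv ≥ 0 outside the compact set supp dχ ∩ {h ≥ c}, which misses Z. So v+Cf ∈ 𝓕 for large C. Both this function and its L_φ are positive at p, contradicting p ∉ O. ∎

In particular, if there is no nonempty (k,φ)-set, then for each compact Q there is a smooth f with L_φf > 0 on Q.

**Lemma 6** (compare [W]). *Let Z be a (k,φ)-set relative to B, and let η > 0. For all small r, Z[r] is a (k,φ+η)-set relative to B[r].*

*Proof.* Let h have a local maximum on Z[r] at x ∉ B[r]. If x is interior there is nothing to prove. Otherwise choose y ∈ Z∖B with d(x,y) = r. Let T be a smooth map near y such that T(y) = x, dT_y is parallel transport, and (∇dT)_y = (2K+1)r g⊗ν.

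By (1), the function y′ ↦ d(Ty′,y′) has a local maximum at y. Hence T maps nearby points of Z into Z[r], and h∘T has a local maximum on Z at y. The inequality L_φ(h∘T)(y) ≤ 0 gives

$$\min_P\operatorname{tr}_P\nabla^2h(x)\le\big(\varphi(y)+k(2K+1)r\big)|\nabla h(x)|.$$

Uniform continuity of φ near Z finishes the proof. ∎

**Corollary 7.** *Let f be Morse with H_k(f) ≥ φ+ε at regular points. If Z is a (k,φ+ε/2)-set relative to B, then max_Z f ≤ max_B f.*

*Proof.* Assume Z is nonempty. For small r, Z[r] is a (k,φ+3ε/4)-set relative to B[r]. Let x maximize f on Z[r].

The point x lies in a closed r-ball contained in Z[r]. If df(x) = 0, it follows that ∇²f(x) ≤ 0, so this Hessian is negative definite. Then H_k(f) < 0 nearby, which is impossible. Thus df(x) ≠ 0, and testing with e^{λf} shows that x ∈ B[r]. Let r → 0. ∎

Semiconvex functions are twice differentiable almost everywhere, by Alexandrov's theorem. Inequalities for them are understood at such points.

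**Lemma 8.** *In a coordinate chart, let w_j be uniformly Lipschitz and uniformly semiconvex, with w_j → w uniformly. Suppose L_φw_j ≥ a almost everywhere, where a is continuous. Then the mollifications w^σ satisfy L_φw^σ ≥ a−o(1) locally uniformly as σ → 0.*

*Proof.* Let L^x be L_φ with g, its Christoffel symbols and φ frozen at x. Choose C with ∇²w_j+Cg ≥ 0. Changing the metric by a factor 1+o(1) changes each eigenvalue of this nonnegative form by a factor 1+o(1). Since Dw_j is bounded, we obtain

$$L^x\big(Dw_j(z),D^2w_j(z)\big)\ge a(x)-o(1)\quad\text{for a.e. }z\text{ with }|z-x|\le\sigma,$$

uniformly in j. The operator L^x is concave, and monotone in its second argument. The singular part of the measure D²w_j is nonnegative. Jensen's inequality thus gives L_φw_j^σ(x) ≥ a(x)−o(1). Let j → ∞. ∎

## 3. Construction of a global function

Assume there is no nonempty (k,φ+ε)-set. We construct a smooth admissible function on X. By (B), this proves (b)⇒(a) in Theorem 1.

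Lemma 5 gives functions on larger and larger compact sets, but with no uniform estimates. We obtain estimates by spending the margin ε on a sup-convolution (see [CIL]) of variable radius.

### Step 1. Radii

Choose a positive continuous function e, small enough for the following. The closed balls of radius 2e(x) about x are compact normal balls, and those centred in a compact set lie in a compact set. Moreover, if K(x) is the supremum of |sec| on this ball, then for d(x,y) ≤ e(x),

$$(\varphi+\varepsilon)(y)-\big(4+k+2kK(x)\big)e(x)\ \ge\ (1+e(x))\varphi(x)+\tfrac12\varepsilon(x).\tag{2}$$

Choose b_i ∈ C_c^∞(X) with locally finite supports and no common zero. Choose r_i > 0 so small that every function ρ = Σc_ib_i² with 0 ≤ c_i ≤ r_i satisfies

$$\rho,\ |\nabla\rho|,\ |\nabla^2\rho|\le e,\qquad|\nabla\rho|^2\le e\rho.\tag{3}$$

The last condition can be arranged because |∇ρ|² ≤ 4ρΣr_i|∇b_i|². Put R = Σr_ib_i².

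### Step 2. Normalization

Choose a locally finite family of triples of compact balls E_l ⊂ int D_l, D_l ⊂ int D′_l, for l ≥ 1. We require that the E_l cover X and that d(x,y) ≤ R(x)/2 for all x,y ∈ D′_l. Let Q_j be a compact exhaustion with D′_1,…,D′_j ⊂ Q_j.

By Lemma 5 there are smooth f_j with L_{φ+ε}f_j > 0 on Q_j. These have no local maximum in Q_j, so max_{D′_l} f_j > max_{D_l} f_j for l ≤ j. Choose smooth γ_{jl}: ℝ → (0,1), with positive derivative, increasing by at least 1/2 between these two values. Set

$$u_j=\sum_{l\le j}2^{-l}\gamma_{jl}\circ f_j.$$

Then 0 < u_j < 1, and H_k(u_j) > φ+ε at regular points in Q_j. Also

$$\max_{D'_l}u_j\ge\max_{D_l}u_j+2^{-l-1}\qquad(l\le j).\tag{4}$$

### Step 3. Sup-convolution

Choose δ_i > 0 with δ_i ≤ 2^{−l−2} whenever supp b_i meets E_l. Define

$$\rho(s,x)=\sum_i\frac{s}{s+\delta_i}\,r_ib_i(x)^2,\qquad F_j(x)=\max\{u_j(y)-s:\ s\ge0,\ d(x,y)\le\rho(s,x)\}.$$

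Each ρ(s,·) satisfies (3), and ∂_sρ > 0. We have 0 < F_j < 1, and a maximizing pair (y,s) has s < 1.

Let x ∈ E_l and j ≥ l. Since ρ(2^{−l−2},x) ≥ R(x)/2, inequality (4) gives F_j(x) > max_{D_l} u_j. Hence every maximizing y lies outside D_l.

Fix a compact set, and consider x in it and j large. We have shown that d(x,y) and s have positive lower bounds independent of j. Also d(x,y) = ρ(s,x), since otherwise s could be decreased.

The equation ρ(θ,x) = d(x,y) defines a C² function θ(x,y) on {0 < d(x,y) < R(x)}. The maximizing pairs (x,y) stay in a compact subset of this open set. The function u_j(y)−θ(·,y) touches F_j from below at x, with uniform C² bounds on a neighbourhood of uniform size.

Thus, on each compact set, the F_j with j large are uniformly Lipschitz and uniformly semiconvex. A subsequence converges locally uniformly to a continuous function F.

### Step 4. A uniform strict inequality

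We claim that for each compact set there are λ, c > 0 such that, on this set,

$$L_\varphi e^{\lambda F_j}\ge c\quad\text{a.e., for all large }j.\tag{5}$$

Let F_j be twice differentiable at x, with maximizing pair (y,s). For large j we have y ∈ Q_j. By the definition of F_j, the function

$$G(x',y')=d(x',y')-\rho\big(u_j(y')-F_j(x'),\,x'\big)$$

is nonnegative near (x,y) and vanishes there. Put p = ∇F_j(x), μ = ∂_sρ(s,x) and ξ = ∇_xρ(s,x). The first derivatives of G vanish, so

$$\mu\nabla u_j(y)=\nu,\qquad\mu p=\nu+\xi.\tag{6}$$

Let P be any k-plane at x, and put τ = |ν^P|. By (6), τ ≤ |ξ|+μ|p^P|. Choose an orthonormal basis v_1,…,v_k of P and orthonormal vectors w_1,…,w_k ⊥ ν with

$$v_i=w_i\quad(i<k),\qquad v_k=\sqrt{1-\tau^2}\,w_k+\tau\nu.$$

This is possible even if τ = 1, because k ≤ n−1. Then Σ|v_i−w_i|² ≤ 2τ². By (6),

$$\mu\sum_i\nabla^2u_j(w_i,w_i)\ge H_k(u_j)(y)\ge(\varphi+\varepsilon)(y).$$

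In the direction (v_i,w_i), the first argument of ρ has derivative −⟨p,v_i⟩. Sum the inequalities ∇²G((v_i,w_i),(v_i,w_i)) ≥ 0 and use (1) and (3). With d = d(x,y), this gives

$$\mu\operatorname{tr}_P\nabla^2F_j\ge(\varphi+\varepsilon)(y)-\frac{2\tau^2}{d}-2kKd-ke-C\big(|p^P|+|p^P|^2\big).$$

Here C comes from ∂_s²ρ and ∇_x∂_sρ. It and the constants below are independent of j.

By (3), d ≤ e and 2τ²/d ≤ 4e+4μ²|p^P|²/d. By Step 3, μ and d are bounded above and away from zero. Also μ|p| ≤ 1+e. Using (2) and Young's inequality, we obtain

$$\mu\operatorname{tr}_P\nabla^2F_j\ge\mu\varphi|p|+\tfrac14\varepsilon-C'|p^P|^2.$$

So for a uniform λ, the quantity tr_P∇²F_j+λ|p^P|²−φ|p| has a uniform positive lower bound. This proves (5).

### Step 5. Gluing

We use a variant of Richberg's method [R] that allows λ to change from chart to chart. Take a locally finite family of relatively compact coordinate balls V_α, and compact sets C_α ⊂ V_α covering X.

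By (5) and Lemma 8, for some λ_α the function e^{λ_αF} is, near the closure of V_α, a uniform limit of smooth functions with L_φ ≥ c_α > 0. Add a fixed small multiple of a smooth function equal to 1 on C_α and −1 on ∂V_α. Take a sufficiently close approximation, and then take logarithms. We obtain smooth G_α with

$$L_\varphi e^{\lambda_\alpha G_\alpha}>0,\qquad G_\alpha>F\text{ on }C_\alpha,\qquad G_\alpha<F\text{ on }\partial V_\alpha.$$

Choose M_α ≥ λ_α with M_α(F−G_α) > 1 on ∂V_α. For t > F(x), define

$$\Psi(x,t)=\sum_{\alpha:\,x\in V_\alpha}\beta\big(1+M_\alpha(G_\alpha(x)-t)\big).$$

This is smooth, because the α-term vanishes near ∂V_α. It exceeds 1 for t near F(x) and vanishes for large t. Moreover ∂_tΨ < 0 wherever Ψ > 0. Hence Ψ(x,f(x)) = 1 defines a smooth function f on X.

For fixed t, each nonzero summand has L_φ > 0, since β″ ≥ β′ and M_α ≥ λ_α. So L_φΨ(·,t) > 0 at x when t = f(x). With m = −∂_tΨ > 0, implicit differentiation gives

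$$\nabla f=\nabla_x\Psi/m,\qquad\nabla^2f=\nabla_x^2\Psi/m\quad\text{on }\ker df.$$

Therefore f is admissible. ∎

## 4. Smooth domains, and the proofs of Theorems 1 and 2

A domain U with H ≤ φ on ∂U∖B is an (n−1,φ)-set relative to B. Indeed, at a local maximum of h|_U outside B, either dh = 0 and ∇²h ≤ 0, or the point is on ∂U and tr_{T∂U}∇²h ≤ H|∇h|.

The next lemma is an approximate converse. It is related to the smoothing theorems of [G, §5.7] and [BZ], but assumes no regularity of Z.

**Lemma 9.** *Let Z be a nonempty (n−1,φ)-set relative to B, and let η > 0. For all small r there is a domain U with Z[r] ⊂ U ⊂ Z[2r] and H < φ+η on ∂U∖B[3r].*

*Proof.* Here k = n−1. Let δ = d(·,Z) and A = {r < δ < 2r}. Near the closure of A, δ is semiconcave, say ∇²δ ≤ Cg. Almost everywhere, |∇δ| = 1 and ∇²δ(∇δ,·) = 0.

At such a point x ∈ A∖B[2r], apply Lemma 6 to Z[δ(x)]. Use test functions e^{λh}, where h touches δ from below with almost the same Hessian. By (A), we get H_{n−1}(δ) ≤ φ+η/2. For λ ≥ nC, the semiconvex function u₀ = e^{−λδ} therefore satisfies

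$$L_0u_0\ge-(\varphi+\eta/2)\lambda u_0,\qquad|\nabla u_0|=\lambda u_0\qquad\text{a.e. on }A\setminus B[2r].$$

*Choice of a regular level.* Take smooth h_1,…,h_N whose differentials span every cotangent space near the closure of A. By Minty's parametrization, the graph of the subdifferential ∂u₀ is locally a Lipschitz image of a subset of ℝⁿ. So the pairs (x,c) with Σc_i dh_i(x) ∈ ∂u₀(x) form a countable union of Lipschitz images of subsets of ℝ^N. Their image under (x,c) ↦ (c, u₀(x)−Σc_ih_i(x)) is null in ℝ^{N+1}.

We can thus choose c small and t near e^{−3λr/2} so that u = u₀−Σc_ih_i has a compact level set S = {u = t} in A, with 0 ∉ ∂u on S. Almost everywhere on A∖B[2r] we have L₀u ≥ −a and |∇u| ≥ m, where a, m > 0 are continuous and a/m < φ+η.

*Smoothing.* Put u_σ = Σχ_αu_α^σ, where χ_α is a finite partition of unity and u_α^σ is the mollification in the α-th chart. If σ → 0 and x_σ → x₀, all limits of ∇u_α^σ(x_σ) and ∇u_σ(x_σ) lie in the convex set ∂u(x₀). So for small σ,

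$$U=Z[r]\cup\{x\in A:u_\sigma(x)\ge t\}$$

is a domain. Its boundary has H = −H_{n−1}(u_σ).

Suppose the required bound fails at points x_σ → x₀ along a sequence σ → 0. Pass to a subsequence with ∇u_α^σ(x_σ) → p_α. Put p = Σχ_α(x₀)p_α ≠ 0, P = p^⊥ and P_σ = ker du_σ(x_σ). At x_σ,

$$\operatorname{tr}_{P_\sigma}\nabla^2u_\sigma=\sum\chi_\alpha\operatorname{tr}_{P_\sigma}\nabla^2u_\alpha^\sigma+2\sum\langle\nabla\chi_\alpha(x_0),p_\alpha^P\rangle+o(1).\tag{7}$$

The left side is bounded above. By Lemma 8, each trace on the right is at least −a(x₀)−o(1). So these traces are bounded for the indices with χ_α(x₀) > 0, which we call active. The other indices have ∇χ_α(x₀) = 0.

The rescalings (u(x_σ+σz)−u(x_σ))/σ subconverge to a convex function v on T_{x₀}X. Their gradients converge almost everywhere, so |∇v| ≥ m(x₀) and ∇v ∈ ∂u(x₀). For active α, p_α is the average of ∇v against a mollifier that is positive on an open ellipsoid about 0. The same average of the nonnegative measure tr_P D²v is zero, because the corresponding trace in (7) is bounded.

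Hence D²v(w,·) = 0 for w ∈ P on the union of these ellipsoids. So (∇v)^P is constant there, and the constant is p^P = 0. Thus ∇v is a multiple of p there. The multiple is positive, since ∂u(x₀) is convex, contains p and omits 0. It follows that |p| ≥ m(x₀), and that p_α^P = 0 for active α.

Now (7) gives liminf H_{n−1}(u_σ)(x_σ) ≥ −a(x₀)/m(x₀) > −φ(x₀)−η, a contradiction. ∎

**Proof of Theorem 1.** Corollary 7 gives (a)⇒(b), and Section 3 gives (b)⇒(a). The observation before Lemma 9 gives (b)⇒(c). If (c) holds with ε, then Lemma 9 excludes nonempty (n−1,φ+ε/2)-sets, which gives (b). ∎

**Proof of Theorem 2.** Corollary 7 gives (a)⇒(c), and (B) gives (b)⇒(a).

Assume (c). Choose a compact exhaustion B₀ = ∅, B₁, B₂, … such that int B_{j+1} contains B_j and all (k,φ)-sets relative to B_j. Let f_j be given by Lemma 5 for B_j ⊂ B_{j+2}. Then f₀ and L_φf₀ are positive on B₂. For j ≥ 1, f_j and L_φf_j are positive on A_j = B_{j+2}∖int B_{j+1}.

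Put C₀ = 1. Choose C_j > 0 inductively so that Σ_{i≤j}C_if_i exceeds j and has L_φ > 0 on A_j. All later terms are nonnegative and have L_φ ≥ 0 on B_{j+2}. The full sum is locally finite, since f_j = 0 on B_j. It satisfies (b).

Now let k = n−1. Given (b), take Φ = f and ε with L_{φ+ε}f > 0. A domain violating (d) would be an (n−1,φ+ε)-set relative to B on which f attains its maximum outside B. This is impossible, so (d) holds.

Given (d), let Z be an (n−1,φ)-set relative to B. If max_Z Φ > max_B Φ, then for small r the domain from Lemma 9 violates (d) for B[3r]. So Z ⊂ {Φ ≤ max_B Φ}, which gives (c). ∎

## 5. Proof of Theorem 3

We build closed curves that converge locally to the x-axis and are geodesic except along a short arc near the origin.

### The metric

Fix a smooth even convex function b ≥ 0 with b(x) = |x| for |x| ≥ 1 and b″(0) > 0. We construct smooth compact convex bodies P_j in the Euclidean plane, symmetric about the y-axis. The boundary of P_j consists of:

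- the *top*, which is the graph y = −2−α_jb(x) over |x| ≤ R_j;
- two *side arcs*, each turning through π−arctan α_j, with curvature vanishing near their ends;
- a horizontal bottom segment.

Let d_j be the Euclidean distance to P_j. Let Λ_j be the set of points with 1 ≤ d_j ≤ 3 whose nearest point of P_j is on a side arc. Inductively Λ_i ⊂ {y ≤ −9} for i < j, and we make the following choices in order.

1. Take 0 < α_j < 1/j so small that all earlier Λ_i lie below the entire graph y = −2−α_jb(x).
2. Take a side arc and dilate it. We require that its height exceed the depth of all earlier Λ_i, and that its curvature and the first j derivatives of its curvature be at most 2^{−j} in absolute value.
3. Take R_j so large that α_jR_j ≥ 10, all earlier Λ_i lie in int P_j, and Λ_j misses the disc of radius j and the sets {d_i ≤ 4} for i < j.

Then Λ_j ⊂ {y ≤ −9}, and Λ = ⋃Λ_j is closed.

Outside P_j the Euclidean metric is dt²+(1+tκ(s))²ds², where t = d_j, and s and κ are arclength and curvature on ∂P_j. Fix a smooth nondecreasing τ with τ(t) = t outside a compact subset of (1,3), and τ′(2) = 0. Define

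$$g=dt^2+(1+\tau(t)\kappa(s))^2ds^2\quad\text{on }\Lambda_j,$$

and let g be Euclidean off Λ. This metric is smooth, and choice 2 gives the stated decay.

On the annulus {0 < d_j < 4} we have g = dt²+J²ds² with J_t ≥ 0, so

$$\nabla^2t=JJ_t\,ds^2\ge0.\tag{8}$$

Moreover J_t > 0 over an arc at the middle of the top.

The closed curve Γ_j = {d_j = 2} is geodesic outside the arc I_j lying over the part |x| ≤ 1 of the top. The arcs I_j converge smoothly to I = [−1,1]×{0}. The x-axis is a geodesic, and each of its points is a limit of points of Γ_j.

### Proof of (i)

Let Z ⊂ ℝ² be compact and nonempty. We find a function h with a local maximum on Z at a point where dh ≠ 0 and the level curve of h is strictly convex.

Suppose first that Z is not contained in the Euclidean convex hull of Z∩Λ. Then for a suitable distant point, a farthest point of Z lies outside Λ. Take h to be the Euclidean distance from the distant point.

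Otherwise let j be the largest index for which Z meets Λ_j. Since d_j is convex, t₀ = max_Z d_j lies in [1,3]. Choose a smooth periodic a(s) whose second derivative in arclength along {t = t₀} is positive wherever J_t(s,t₀) = 0. This is possible because that closed set omits an arc.

Maximize h_σ = t+σa(s) on Z∩{t ≥ 1/2}. As σ ↓ 0, the maximum points subconverge to a point p of {t = t₀}. The unit tangents v_σ to the level curves subconverge to a tangent of that circle. If J_t(p) > 0, then ∇²h_σ(v_σ,v_σ) > 0 for small σ. If J_t(p) = 0, then by (8),

$$\nabla^2h_\sigma(v_\sigma,v_\sigma)\ge\sigma\nabla^2a(v_\sigma,v_\sigma)>0$$

for small σ. So h = h_σ works.

Given a nonempty compact subset of X, apply this to its projection to ℝ² and pull h back. By (A), the subset is not an (n−1,0)-set. Lemma 5 now gives a strictly (n−1)-convex function on any compact set. The first variation along its gradient is positive for every nonzero (n−1)-varifold supported there. This proves (i).

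### Proof of (ii)

Suppose f is an (n−1,0)-function. Then f has no local maximum on a smooth minimal hypersurface S. At regular points of f this is the usual maximum principle.

At a critical point, the Hessian Q is nondegenerate, so every direction is a limit of nearby gradient directions. Hence Q has nonnegative trace on every hyperplane. A local maximum on S would force Q to vanish on TS. Nondegeneracy then forces n = 2, but in that case Q is positive definite, a contradiction.

Write T = T^{n−2}. The maximum of f on Γ_j×T is therefore attained on I_j×T. Letting j → ∞ gives

$$\sup_{(\mathbb R\times\{0\})\times T}f\ \le\ \max_{I\times T}f.$$

So f attains a maximum on the minimal hypersurface (ℝ×{0})×T. This is a contradiction.

### Proof of (iii)

A strictly contracting field V satisfies ∫_S div_S V < 0 on every compact piece S of hypersurface. Hence

$$\int_{\Gamma_j\times T}\operatorname{div}_{\Gamma_j\times T}V\le\int_{I_j\times T}\operatorname{div}_{I_j\times T}V\longrightarrow\int_{I\times T}\operatorname{div}_{I\times T}V<0.$$

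The left side equals ∫_{I_j×T} H⟨V,ν⟩, which tends to zero. This is a contradiction. ∎

## 6. Proof of Theorem 4

We use the monotonicity formula and Allard's compactness theorem for integral varifolds [Si]. By monotonicity, the components of the support of a stationary integral varifold form a locally finite family, and each carries a stationary varifold.

Suppose X is thick and g′ = g outside a compact set B. Then the components of a g′-minimal hypersurface of finite mass in X are compact. Indeed, its components in X∖B are bounded, and only finitely many of them meet ∂(B[1]).

Let W(u) = (1−u²)²/4 and E_σ(u) = ∫(σ|∇u|²/2+W(u)/σ). We need the theorem of Hutchinson–Tonegawa [HT]; see [Gu] for the Riemannian setting.

> On a closed manifold, let u_σ be critical points of E_σ with |u_σ| ≤ 1 and bounded energy, where σ → 0. Along a subsequence, the energy measures converge to a universal multiple of the weight of a stationary integral (n−1)-varifold, possibly zero. Off its support, u_σ → ±1 locally uniformly.

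The next lemma is a varifold version, in all dimensions, of a result of Montezuma [M] and Song [S].

**Lemma 10.** *Let D be a domain in a complete smooth (X,g). There is C with the following property. If g′ is smooth, g/2 ≤ g′ ≤ 2g, and a domain U ⊂ int D has H < 0 for g′, then a g′-minimal hypersurface of mass at most C meets D.*

*Proof.* We may assume U is connected. Choose a connected compact neighbourhood N ⊂ int D of U. Embed a large compact neighbourhood of D[1], with the metric g′, in a closed manifold M.

Choose a smooth ρ on M that is positive in int U, negative outside U, and equal to the signed distance on a collar of ∂U. On a thin collar, Δρ ≥ c > 0. Put q(t) = tanh(t/√2) and w = q(ρ/σ)−σ². On the collar,

$$\sigma^2\Delta w-W'(w)=\frac{\sigma}{\sqrt2}(1-q^2)\Delta\rho+\sigma^2\big(2-3(1-q^2)\big)+O(\sigma^4).$$

Off the collar this expression is 2σ²+O(σ⁴). It is therefore positive everywhere for small σ. So the sets 𝒜₊ = {u > w} and 𝒜₋ = {u < −w} in C⁰(M) are open, disjoint, and forward invariant under the flow ∂_tu = σ²Δu−W′(u). Note that w < −1 off N.

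Let ρ_D be the signed g-distance to ∂D, positive inside and truncated below at −1. The path

$$s\mapsto q\big((\rho_D-s)/\sigma\big),\qquad0\le s\le1+\max\rho_D,$$

starts in 𝒜₊ and ends in 𝒜₋. The level sets of ρ_D above −1 have bounded area, since they lie in normal exponential images of ∂D. By the coarea formula, the energy along the path is at most C(D)+o(1).

By connectedness, the flow of some point of the path never enters 𝒜₊∪𝒜₋. It subconverges to a critical point u_σ outside 𝒜₊∪𝒜₋, with |u_σ| ≤ 1 and the same energy bound.

Suppose the limit varifold misses N. After a change of sign, u_σ → 1 uniformly near N. There σ²Δ(1−u_σ) ≥ 1−u_σ, so 1−u_σ is exponentially small on N by the maximum principle. Then u_σ > w on all of M, a contradiction.

So the limit varifold meets N. Let the embedded neighbourhoods exhaust X, and apply compactness and monotonicity. ∎

We combine this with a conformal change. Suppose a domain U has H < ε, with ε smooth. Choose ω supported in a thin collar of ∂U such that

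$$\omega=0\ \text{ and }\ (n-1)\partial_\nu\omega=-\varepsilon\ \text{ on }\partial U,\qquad|\omega|+(n-1)|\nabla\omega|\le2\varepsilon,\tag{9}$$

with sup|ω| as small as we wish. For g′ = e^{2ω}g, the domain U has H < 0. Every g′-minimal hypersurface has g-mean curvature of norm at most (n−1)|∇ω| ≤ 2ε.

### Proof of (i)

If X is Plateau–Stein, then Theorem 1 and Section 3 give a function f that is admissible for (n−1,0). It remains admissible for all Whitney C¹-close metrics, and also for φ = ε when ε is small. By (A), the first variation along ∇e^{λf} excludes both kinds of compactly supported varifold in the statement.

If X is not Plateau–Stein, Theorem 1 gives a domain with H < ε for every ε. Then (9), Lemma 10 and thickness give a closed minimal hypersurface for e^{2ω}g. It has |H| ≤ 2ε for g. Since ε is arbitrary, both conditions fail.

### Proof of (ii)

We verify Theorem 2(c) for (n−1,0).

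Suppose first that Z is a nonempty (n−1,0)-set. Lemma 9 gives domains in Z[1] with H < 1/j. By (9) and Lemma 10, there are integral varifolds of bounded mass with |H| ≤ 2/j, all meeting a fixed compact set. A component of their limit is a closed minimal hypersurface, contrary to hypothesis. So no such Z exists.

Next fix a compact B. Choose a compact C ⊃ B[1] that contains all bounded minimal hypersurfaces with boundary in B[1], and such that X∖C is connected. Suppose an (n−1,0)-set Z relative to B contains a point p ∉ C.

Lemma 9 gives domains U_j ⊂ Z[1] with Z ⊂ int U_j and H < 1/j on ∂U_j∖B[1]. Choose a domain D with C∪Z[1] ⊂ int D. Choose a cutoff 0 ≤ χ ≤ 1, supported in D and equal to 1 on Z[1]. Following Gromov's use of bubbles, let Ω_j minimize

$$\operatorname{Per}(\Omega)-\frac1j\int_\Omega\chi\qquad\text{among }U_j\subset\Omega\subset D[j].$$

Comparison with D bounds the perimeters.

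The inner obstacle is inactive off B[1]. Indeed, near a point of ∂U_j∖B[1], the outward normal extends to a unit field with divergence less than 1/j. By the divergence theorem, replacing a local competitor E by E∪U_j does not increase the functional. Thus ∂Ω_j has |H| ≤ 1/j in int D[j]∖B[1].

A subsequence converges in X∖B[1] to a stationary integral varifold of finite mass, possibly zero, with local Hausdorff convergence of supports. By thickness its components are bounded, so they lie in C. Choose a compact connected subset of X∖C containing p and a neighbourhood of ∂D. For large j it misses ∂Ω_j. Since p ∈ int U_j, the set Ω_j contains a neighbourhood of ∂D. Fix such a j.

By the first paragraph and Lemma 5, there is f with L₀f > 0 on D[j]. As f has no local maximum there, it exceeds max_D f at points arbitrarily near ∂D. So for a generic regular value c slightly above max_D f, the cap Ω_j∩{f > c} has positive volume.

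For 0 < σ ≤ 1, the field Y = ∇f/(|∇f|²+σ²)^{1/2} satisfies |Y| ≤ 1 and

$$\operatorname{div}Y\ge\frac{L_0f}{(|\nabla f|^2+1)^{1/2}}>0\quad\text{on }D[j].$$

Integrate over the cap and let σ → 0. This shows that removing the cap strictly decreases the perimeter. The cap misses D, so this contradicts the minimality of Ω_j.

Hence every (n−1,0)-set relative to B lies in C, and Theorem 2 gives the exhaustion. ∎
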